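\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Size of $p$-adic Families of Cohomological Cusp Forms}
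\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple group over $\QQ$ without discrete series.  The
highest weight of a cohomological cusp form on $G$ is fixed by an involution
$\theta$.  We bound the number of vectors of such weights in an arbitrary
finitely generated Iwasawa module.  It follows that a $p$-adic family
having as many classical vectors as its dimension allows is no larger than
the expected family of $\theta$-invariant forms.  For $\SL_3(\ZZ)$ and its
congruence subgroups we obtain an alternative: either the cuspidal classes
have a $p$-adic closure of the largest possible dimension, or those of weight
at most $X$ span a space of dimension of order $X^2$, as the symmetric squares
do.  We do not exclude the first possibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group over $\QQ$, of dimension $d$
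and with $N$ positive roots, and let $\Gamma$ be an arithmetic subgroup.
Write $V_\lambda$ for the irreducible representation of highest weight
$\lambda$.  When $G(\RR)$ has a discrete series, the cusp forms of weight
$\lambda$ are counted by Arthur's $L^2$-Lefschetz formula \cite{Ar}, whose
archimedean terms at elliptic elements were evaluated by Spallone \cite{Sp}.
Its main term is a multiple of $\dim V_\lambda$.

Without a discrete series no such formula is known, and even the order of
growth is in general an open question.  One knows that
$H^*_{\cusp}(\Gamma,V_\lambda)$ vanishes unless $\lambda$ is fixed by the
diagram automorphism $\theta$ induced by a Cartan involution
\cite[II.6.12]{BW}.  Call such weights \emph{pure}.  The expected source of
most cusp forms is transfer from a group with discrete series whose Weyl group
is $W^\theta$.  Base change from $\QQ$ to an imaginary quadratic field is an
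example, and the symmetric square from $\GL_2$ to $\GL_3$ is another.  These
transfers move in $p$-adic families.  Our question is whether there can be a
larger family.

Let $\GG$ be the split form of $G$ over $\ZZ$, let $K$ be the kernel of
$\GG(\ZZ_p)\to\GG(\FF_p)$, and let $\Lambda=\ZZ_p[[K]]$.  Let $M$ be a
finitely generated $\Lambda$-module, and put
\[ m(M,\lambda)=\dim_{\QQ_p}\Hom_\Lambda(M,V_\lambda). \]
Fix a subspace $\fs$ of the space $\ft^*_\QQ$ of rational weights, and for
$X\geq 1$ define
\[ S(M,X)=\sum_{\lambda\in\fs,\ |\lambda|\leq X}
   m(M,\lambda)\cdot\dim V_\lambda , \]
the sum being over dominant weights.  One always has $S(M,X)\ll X^{\dim M}$.

\bigskip

Our main result, which we establish in section 4, is this.

\bigskip

\noindent{\bf Theorem 1.} {\it Suppose that $p$ is sufficiently large in terms
of $\GG$ and $\fs$.  Then for every finitely generated $\Lambda$-module $M$,}
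\[ S(M,X)\ \ll_M\ X^{\dim M-1}+X^{N+b(\fs)}. \]

\bigskip

Here $\dim M$ is the Gelfand--Kirillov dimension of $M[1/p]$, normalized so
that $\dim\Lambda=d$; it is recalled in section 3.  The integer $b(\fs)$ is
the least value of $\deg h_1+\cdots+\deg h_m$, for homogeneous $W$-invariant
polynomials $h_i$ on $\ft_\QQ^*$ whose common zero set in $\fs_\CC$ is $\{0\}$.

Take $\fs$ to be the space of pure weights.  Then $b(\fs)$ is at most the sum
$b$ of the degrees of $W^\theta$.  The main term of Arthur's formula for a
group with Weyl group $W^\theta$, summed over $|\lambda|\leq X$, is of order
$X^b$.  So $X^{N+b}$ is precisely the contribution which the transferred forms
should make to $S(M,X)$.

Suppose that $G$ splits at $p$, and choose $\Gamma_1$ of finite index in
$\Gamma$ and contained in $K$.  By a \emph{family} we mean a quotient $M$ of
one of the completed homology groups $\tilde H_q=H_q(\Gamma_1,\Lambda)$.
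Choose basic invariants of $W$ which are eigenvectors for $\theta$, and let
$c(G)$ be the sum of the degrees of those with eigenvalue $-1$.

\bigskip

\noindent{\bf Corollary 1.} {\it Let $\fs$ be the space of pure weights and $p$
be large.  If $M$ is a family for which $S(M,X)$ is not $O(X^{\dim M-1})$, then}
\[ \dim M\leq d-c(G). \]

\bigskip

For $\SL_n(\RR)$, the number $c(G)$ is the sum of the odd integers from $3$ to
$n$.  By comparison, Calegari and Emerton \cite{CE2} conjecture that
completed homology itself has codimension only $\lfloor (n-1)/2\rfloor$.
Theorem 2 gives bounds for individual weights and for growing level, when the
infinitesimal character of $M$ is pure.

For $\SL_3$ only one case escapes Theorem 1.  The pure weights are
$(k,0,-k)$, and we write $V_k$ for the corresponding representations.  Let
$M_{\cusp}$ be the smallest quotient of $\tilde H_2$ through which the
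cuspidal classes of all weights factor.  Its dimension is at most $7$.

\bigskip

\noindent{\bf Theorem 3.} {\it Let $\Gamma$ be a congruence subgroup of
$\SL_3(\ZZ)$.  Either $\dim M_{\cusp}=7$ for every sufficiently large $p$, or}
\[ \sum_{k\leq X}\dim H^2_{\cusp}(\Gamma,V_k)\ \asymp\ X^2
   \qquad (X\to\infty). \]

\bigskip

The trivial bound for this sum is $X^4$.  The first alternative goes against
the rigidity expected in \cite{AP} and \cite{CM}, but I have not been able to
rule it out.  Thus the three theorems are unconditional as stated, but they
stop short of determining the growth of the full cuspidal cohomology.

\bigskip

For $\SL_2$ over a number field, power savings in the weight were found by
Marshall \cite{Ma}, Hu \cite{Hu} and Fu \cite{Fu}.  Fu saves one power of the
weight, which is sharp for imaginary quadratic fields.  The saving expected
for $\SL_3$ is two powers, and for $\SL_n$ it is about $n^2/4$.  We take from
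\cite{Fu} the idea of bounding multiplicities by a Hilbert function.  For
ordinary families, where the Iwasawa algebra is commutative, the relation
between dimension and classical points was studied by Calegari--Mazur \cite{CM}
and Serban \cite{Se}.

The work nearest to ours in method is that of Sorgdrager \cite{So}.  Answering
a question of \cite{DPS} for $\GL_2$, he bounds the dimension of a module with
an infinitesimal character by taking symbols of Casimir operators in the
distribution algebras of \cite{ST}.  That idea is his, as is the substance of
Lemma 2.  Theorem 1 differs in making no assumption on the action of the
center of the enveloping algebra.  The isotropy argument in section 5 follows
Ginzburg's proof \cite{Gi} of Laumon's theorem on the global nilpotent cone.
The full variety of nilpotent pencils was studied by Charbonnel and Moreau
\cite{ChM}.

\bigskip

The paper proceeds as follows.

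In section 2, we attach to $\fs$ some central elements of the enveloping
algebra, and a cone $\cC$ in characteristic $p$.  We show that
$\dim\cC\leq N+b(\fs)$, granting a proposition from section 5.

In section 3, we compute the symbols of these elements at radii where the
logarithm has two dominant terms.  The result is an invariant polynomial
evaluated along the line joining a point to its Frobenius image.

In section 4, we prove the theorems.

In section 5, which uses nothing from the other sections, we bound the
dimension of the set of points for which that line is nilpotent.

\section{Weights and Invariants}

Write $\fg$ for the Lie algebra of $\GG$ over $\ZZ$, and fix a Chevalley basis
$X_1,\ldots,X_d$.  We regard the symmetric algebra
$S(\fg)=\ZZ[x_1,\ldots,x_d]$ as the ring of polynomials on $\fg^*$.  By
Chevalley's restriction theorem we identify the $W$-invariant polynomials on
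$\ft^*_\QQ$ with the $\GG$-invariant polynomials on $\fg^*_\QQ$.

To a $W$-invariant polynomial $P$, the Harish-Chandra isomorphism attaches a
central element of $U(\fg_\QQ)$.  It acts on $V_\lambda$ by $P(\lambda+\rho)$,
and its leading term in $S(\fg_\QQ)$ is the leading form of $P$.

\bigskip

For a nonzero linear form $\ell$ on $\ft^*_\QQ$ which vanishes on $\fs$, put
\[ P_\ell(\nu)=\prod_{w\in W}\bigl(\ell(w\nu)-\ell(\rho)\bigr). \]
The factor with $w=1$ shows that $P_\ell(\lambda+\rho)=0$ for $\lambda\in\fs$.
The leading forms $\prod_w\ell(w\nu)$ have common zero set $W\fs_\CC$.  Indeed,
if $\nu\notin W\fs_\CC$, then for each $w$ the equation $\ell(w\nu)=0$ defines
a proper subspace of the annihilator of $\fs$, and finitely many proper
subspaces do not cover a rational vector space.

Finitely many of these leading forms have the same zero set.  After clearing
denominators, we get central elements $z_1,\ldots,z_l$ of $U(\fg)$, with
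leading terms $f_1,\ldots,f_l$, such that
\begin{equation}\label{kills}
 z_iV_\lambda=0\quad\text{for all dominant }\lambda\in\fs,
\end{equation}
and such that the $f_i$ cut out $W\fs_\CC$ in $\ft^*_\CC$.

\bigskip

Next fix $h_1,\ldots,h_m$ attaining the minimum $b(\fs)$.  Necessarily
$m\geq\dim\fs$.  After scaling, $h_i$ is the leading term of a central element
$y_i$ of $U(\fg)$.  The $f_i$ and $h_i$ together vanish only at the origin of
$\ft^*_\CC$.  Hence in $\fg^*_\CC$ they cut out the nilpotent cone.

From now on $p$ is odd, and so large that none of the $f_i$ or $h_i$ is zero
modulo $p$ and that Proposition 1 of section 5 applies to them.  This is the
meaning of ``sufficiently large'' in Theorem 1.

\bigskip

Let $\FF$ be an algebraic closure of $\FF_p$, and let $F$ be the Frobenius map
of $\fg^*_\FF$, which raises each coordinate $x_i$ to the $p$th power.  For
$u\in\FF_p[x]$ homogeneous of degree $e$, define polynomials $u^{[j]}$ by
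\[ u(\xi+tF\xi)=\sum_{j=0}^{e}u^{[j]}(\xi)\,t^j. \]
Then $u^{[j]}$ is homogeneous of degree $e+j(p-1)$, and
\begin{equation}\label{ends}
 u^{[0]}=u,\qquad u^{[e]}=u^p .
\end{equation}

Let $\cC\subset\fg^*_\FF$ be the zero set of all the $f_i^{[j]}$, and let
$\cC_0$ be the subset of $\cC$ on which $h_1,\ldots,h_m$ vanish.

\begin{lem}\label{cone}
We have $\dim\cC\leq N+b(\fs)$ and $\dim\cC_0\leq N+b(\fs)-\dim\fs$.
\end{lem}

\begin{proof}
Impose on $\cC$ the equations $h_i^{[j]}=0$ for $0\leq j<\deg h_i$.  There are
$b(\fs)$ of them.  By \eqref{ends}, what remains is the set of $\xi$ for which
all $f_i$ and $h_i$ vanish on $\xi+tF\xi$, for every $t$.  By Proposition 1 it
has dimension at most $N$.

Every component of the cone $\cC$ contains the origin, where these equations
hold.  So Krull's theorem gives the first inequality.  On $\cC_0$ the $m$
equations with $j=0$ already hold, and this gives the second.
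\end{proof}

\section{A Pencil of Symbols}

The group $K$ is uniform, with ordered basis $g_i=\exp(pX_i)$.  Put
$b_i=g_i-1$.  The elements of $\Lambda$ are the series $\sum c_\alpha b^\alpha$
with $c_\alpha\in\ZZ_p$.  The ring $\Omega=\Lambda/p\Lambda$ is local, and its
graded ring for the powers of the maximal ideal is $\FF_p[x_1,\ldots,x_d]$,
with $x_i$ the class of $b_i$.

Dividing $M$ by its $p$-power torsion does not change $m(M,\lambda)$, so we
assume that $M$ has no $p$-torsion.  Put $\bar M=M/pM$, filtered by the powers
of the maximal ideal of $\Omega$.  The support of $\gr\bar M$ is a cone
\[ \Ch(M)\subset\fg^*_\FF, \]
and $\dim M$ is by definition its dimension.

\bigskip

For $n\geq1$ put
\[ a_n=\frac{1}{p^n(p-1)},\qquad
 v_n\Bigl(\sum c_\alpha b^\alpha\Bigr)
 =\min_\alpha\bigl(v_p(c_\alpha)+a_n|\alpha|\bigr), \]
and let $D_n$ be the completion of $\Lambda[1/p]$ for $v_n$.  Since $a_n$ is a
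rational number between $0$ and $1$, Theorem 4.5 of \cite{ST} applies.  It says
that $v_n$ is a valuation on the ring $D_n$, and that
\[ \gr D_n=\FF_p[\eps^{\pm1}][x_1,\ldots,x_d] \]
is commutative, where $\eps$ and $x_i$ are the symbols of $p$ and $b_i$.  Write
$\sigma$ for the symbol map.  The enveloping algebra maps to $D_n$, with $pX_i$
going to $\log g_i$.

\begin{lem}\label{stable}
For all large $n$, the module $D_n\otimes_\Lambda M$ is a quotient of a finite
free $D_n$-module in such a way that, for the quotient filtration,
\[ \gr(D_n\otimes_\Lambda M)\cong\FF_p[\eps^{\pm1}]\otimes_{\FF_p}\gr\bar M. \]
\end{lem}

\begin{proof}
Take the first three terms of a graded free resolution of $\gr\bar M$, with the
generators of the first term in degree $0$.  As $\Omega$ is complete, they lift
to an exact sequence of filtered modules
\[ \Omega^{r_2}\to\Omega^{r_1}\to\Omega^{r_0}\to\bar M\to0, \]
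where the free modules carry shifted filtrations.  As $M$ has no $p$-torsion,
this lifts in turn to an exact sequence
\[ \Lambda^{r_2}\xrightarrow{\ B\ }\Lambda^{r_1}\xrightarrow{\ A\ }
   \Lambda^{r_0}\to M\to0 . \]

Tensor with $D_n$, and multiply all the shifts by $a_n$.  Take $n$ so large
that any two of the new shifts differ by less than $1$.  Terms of $A$ and $B$
which are divisible by $p$ have valuation at least $1$, so they do not
contribute to the graded maps.  Hence $A$ and $B$ respect the filtrations, and
$\gr A$ and $\gr B$ are the matrices we began with.  In particular the kernel
of $\gr A$ is the image of $\gr B$.

Let $w=Ay$ be nonzero.  If $v_n(y)<v_n(w)$, then $\sigma(y)$ is in the kernel of
$\gr A$, and we may increase $v_n(y)$ by subtracting an element of the image of
$B$.  The values of $v_n$ are discrete, so after finitely many steps
$\sigma(w)=(\gr A)\sigma(y)$.  Thus the graded module of the cokernel of $A$ is
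the cokernel of $\gr A$.
\end{proof}

The next lemma is the reason for our choice of $a_n$.

\begin{lem}\label{symbol}
Let $z\in U(\fg_{\ZZ_p})$ have degree $e$, and suppose that the reduction
$u$ of its leading term modulo $p$ is nonzero.  Then, up to a power of $\eps$,
the symbol of $z$ in $\gr D_n$ is
\begin{equation}\label{pencil}
 \sum_{j=0}^e\bigl(u^{[j]}\bigr)^{p^n}\eps^{-j}.
\end{equation}
\end{lem}

\begin{proof}
The term $\pm b_i^q/q$ of $\log g_i$ has valuation $a_nq-v_p(q)$, which can be
least only when $q$ is a power of $p$.  In passing from $q=p^j$ to $q=p^{j+1}$
it changes by $p^{j-n}-1$.  So the minimum is attained exactly at $q=p^n$ and
$q=p^{n+1}$, and
\[ \sigma(pX_i)=\eps^{-n}\bigl(x_i^{p^n}+\eps^{-1}x_i^{p^{n+1}}\bigr),
 \qquad v_n(pX_i)=\frac1{p-1}-n<0 . \]

Now $p^ez$ is a $\ZZ_p$-linear combination of ordered monomials of degree at
most $e$ in the $pX_i$.  Since $v_n(pX_i)$ is negative and independent of $i$,
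the monomials of degree less than $e$ have larger valuation than those of
degree $e$.  The latter contribute
\[ \eps^{-ne}\,u\bigl(x^{p^n}+\eps^{-1}x^{p^{n+1}}\bigr)
  =\eps^{-ne}\sum_j u^{[j]}(x^{p^n})\,\eps^{-j}. \]
This is nonzero because $u^{[0]}=u$, so it is the symbol of $p^ez$.  Finally
$u^{[j]}(x^{p^n})=u^{[j]}(x)^{p^n}$, as $u^{[j]}$ has coefficients in $\FF_p$.
\end{proof}

Lemma \ref{stable} says that the support of $\gr(D_n\otimes M)$ does not move
with $\eps$.  Lemma \ref{symbol} says that the zero set of $\sigma(z_i)$ does.
We now play these facts against each other.

\section{A Bound for $S(M,X)$}

Fix $n$ as in Lemma \ref{stable}.  Put $E=\FF_p(\eps)$, and let $\fm$ be the
ideal $(x_1,\ldots,x_d)$ of $E[x]$.

Each $b_i$ acts on a $\GG(\ZZ_p)$-stable lattice in $V_\lambda$ as a multiple
of $p$, if the lattice is taken to be a representation of the group scheme
$\GG$.  Hence the action of $\Lambda$ on $V_\lambda$ extends continuously to
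$D_n$, and it induces the usual action of $U(\fg)$.

\begin{lem}\label{count}
Let $I$ be a set of dominant weights with $|\lambda|\leq X$.  Let $J$ be an
ideal of $E[x]$ generated by symbols of elements of $D_n$ which annihilate
$V_\lambda$ for all $\lambda\in I$, and put $\cM=(E\otimes\gr\bar M)/J(E\otimes
\gr\bar M)$.  Then
\[ \sum_{\lambda\in I}m(M,\lambda)\cdot\dim V_\lambda
   \leq\dim_E\cM/\fm^{\lceil CX\rceil}\cM, \]
where $C$ depends only on $\GG$.
\end{lem}

\begin{proof}
The $V_\lambda$ are absolutely irreducible and pairwise inequivalent as
representations of $K$.  Therefore
\[ Q=\bigoplus_{\lambda\in I}V_\lambda^{\,m(M,\lambda)} \]
is a quotient of $M[1/p]$, and so of $D_n\otimes M$.  The map from $D_n^{r_0}$
to $Q$ is continuous, so the quotient filtration comes from a discretely valued
norm on $Q$.  Choosing an orthogonal basis, we see that
\[ \dim_{\QQ_p}Q=\dim_E\bigl(E\otimes_{\FF_p[\eps^{\pm1}]}\gr Q\bigr). \]
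If an element of $D_n$ annihilates $Q$, its symbol annihilates $\gr Q$.  By
Lemma \ref{stable}, the space on the right is thus a quotient of $\cM$.

There is an integer $R\ll X$ with the following two properties.  If $X_i$ is a
root vector, then $b_i^R$ annihilates $Q$.  If $X_i$ is in the Cartan
subalgebra, then
\[ \prod_{|j|\leq R}\bigl(b_i-(\exp(pj)-1)\bigr) \]
annihilates $Q$.  As $a_n<1$, the symbols of these elements are $x_i^R$ and
$x_i^{2R+1}$.  They generate an ideal containing $\fm^{d(2R+1)}$, and the lemma
follows.
\end{proof}

The right hand side in Lemma \ref{count} is a Hilbert--Samuel function.  For
fixed $\cM$ it is $O(X^e)$, where $e$ is the dimension of the support of $\cM$.
With $J=0$ this is the bound $S(M,X)\ll X^{\dim M}$ of the introduction.

\begin{thm}
Suppose that $p$ is sufficiently large in terms of $\GG$ and $\fs$.  Then for
every finitely generated $\Lambda$-module $M$,
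\begin{equation}\label{main}
 S(M,X)\ \ll_M\ X^{\dim M-1}+X^{N+b(\fs)}.
\end{equation}
\end{thm}

\begin{proof}
By \eqref{kills} we may apply Lemma \ref{count} with $J$ generated by
$\sigma(z_1),\ldots,\sigma(z_l)$.  This ideal does not depend on $X$.  Extend
scalars to $\FF(\eps)$.  The support of $\cM$ is the union, over the
irreducible components $Y$ of $\Ch(M)$, of the zero sets of $J$ in
$Y_{\FF(\eps)}$.

If $Y\subset\cC$, then $\dim Y\leq N+b(\fs)$ by Lemma \ref{cone}.

If not, some $f_i^{[j]}$ is nonzero in the domain $\FF[Y]$.  The powers of
$\eps$ are linearly independent over $\FF$, so by \eqref{pencil} the symbol
$\sigma(z_i)$ is a nonzero element of the domain
$\FF[Y]\otimes_\FF\FF(\eps)$.  Its zero set is empty or has dimension
$\dim Y-1\leq\dim M-1$.

So the support of $\cM$ has dimension at most the larger of the two exponents
in \eqref{main}.
\end{proof}

\begin{cor}
Let $\fs$ be the space of pure weights and $p$ be large.  If $M$ is a family
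for which $S(M,X)$ is not $O(X^{\dim M-1})$, then $\dim M\leq d-c(G)$.
\end{cor}

\begin{proof}
The module $M$ is finitely generated, since $\Gamma_1$ is of type $FP_\infty$
and $\Lambda$ is Noetherian.  The hypothesis and \eqref{main} force
$N+b(\fs)>\dim M-1$.

The basic invariants with eigenvalue $-1$ vanish on $\fs$.  So the others have
no common zero in $\fs_\CC$ except the origin.  The degrees of all the basic
invariants add up to $d-N$, and therefore $N+b(\fs)\leq d-c(G)$.
\end{proof}

For instance, $c(G)$ is $2+3+\cdots+n$ when $G(\RR)=\SL_n(\CC)$.  It is $n$ for
$\Spin(2n-1,1)$, and $5+9$ for the split group of type $E_6$.

\bigskip

More can be said when the pure vectors are dense in the analytic sense.  Let
$\Pi$ be the Banach representation of $K$ dual to $M$, and $D$ the algebra of
locally analytic distributions on $K$.  By Theorem 7.1 of \cite{ST}, the space
$\Pi^{\mathrm{an}}$ of locally analytic vectors is dual to $D\otimes_\Lambda M$.

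Say that $M$ has \emph{infinitesimal character in $\fs$} if $D\otimes_\Lambda M$
is annihilated by every central element of $U(\fg)$ whose Harish-Chandra
polynomial vanishes on $\rho+\fs$.  This holds if the images of the $K$-maps
$V_\lambda^*\to\Pi$, for $\lambda\in\fs$, span a dense subspace of
$\Pi^{\mathrm{an}}$, because those images are orthogonal to $z(D\otimes M)$ for
every such element $z$.  Write $K_j$ for the principal congruence subgroup of
level $p^j$.

\begin{thm}
Let $p$ be as in Theorem 1, and suppose that $M$ has infinitesimal character in
$\fs$.  Then $\dim M\leq N+b(\fs)$, and
\begin{align*}
 m(M,\lambda)\cdot\dim V_\lambda&\ \ll_M\ (1+|\lambda|)^{N+b(\fs)-\dim\fs},\\
 \dim\Pi^{K_j}&\ \ll_M\ p^{\,j(N+b(\fs))}.
\end{align*}
\end{thm}

\begin{proof}
The map from $\Lambda$ to $D_n$ factors through $D$, so the central elements
$z_i$ annihilate $D_n\otimes M$.  By Lemma \ref{stable} their symbols vanish on
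$Y_{\FF(\eps)}$, for each component $Y$ of $\Ch(M)$.  As in the proof of
Theorem 1, this means that $\Ch(M)\subset\cC$.  Lemma \ref{cone} now bounds
$\dim M$.

The element $y_i$ acts on $V_\lambda$ by a scalar $c_i\in\ZZ_p$, and by Lemma
\ref{symbol} the symbol of $y_i-c_i$ is $\sigma(y_i)$.  Apply Lemma \ref{count}
with $I=\{\lambda\}$ and $J$ generated by the $\sigma(y_i)$.  The module $\cM$
does not depend on $\lambda$.  The term of lowest degree in $\sigma(y_i)$ is a
unit multiple of $h_i^{p^n}$.  So the graded module of $\cM$ for the
$\fm$-adic filtration, which has the same Hilbert--Samuel function as $\cM$, is
supported on $\cC_0$.  The first estimate follows from Lemma \ref{cone}.

Finally $\dim\Pi^{K_j}$ is at most the dimension of the $K_j$-coinvariants of
$\bar M$.  These are annihilated by $g_i^{p^{j-1}}-1=b_i^{p^{j-1}}\in\Omega$, so
their dimension is $O(p^{j\dim M})$.
\end{proof}

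We now specialize to $\SL_3$ and its pure weights.  Here $d=8$, $N=3$ and
$b(\fs)=2$, and $\dim V_k=(k+1)^3$.  Under the hypothesis of Theorem 2 we get
$m(M,k)\ll k$.  The example $M=\Lambda$, for which $S(M,X)$ is of order $X^7$,
shows that the first term in \eqref{main} is needed.

Let $\Gamma$ be a congruence subgroup of $\SL_3(\ZZ)$ of level prime to $p$,
and put $\Gamma_1=\Gamma\cap K$.  There is a spectral sequence
\[ \Ext^i_\Lambda(\tilde H_j,V_k)\Longrightarrow H^{i+j}(\Gamma_1,V_k). \]
We have $\tilde H_0=\ZZ_p$, because $\Gamma_1$ is dense in $K$.  The group
$\tilde H_1=\varprojlim H_1(\Gamma\cap K_j,\ZZ_p)$ is finite.  Indeed, by the
congruence subgroup property \cite{BMS}, each term is the product of
$H_1(K_j,\ZZ_p)$ and a fixed finite group, and the maps between the
$H_1(K_j,\ZZ_p)$ are eventually zero.  Moreover
$\Ext^2_\Lambda(\ZZ_p,V_k)=0$, by Lazard's comparison with Lie algebra
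cohomology \cite{La} and Whitehead's lemma.  So we obtain injections
\[ H^2(\Gamma,V_k)\hookrightarrow H^2(\Gamma_1,V_k)
   \hookrightarrow\Hom_\Lambda(\tilde H_2,V_k). \]

Fix an isomorphism $\CC\cong\bar\QQ_p$.  A class in $H^2_{\cusp}(\Gamma,V_k)$
then gives a map $\tilde H_2\to V_k\otimes\bar\QQ_p$.  Define $M_{\cusp}$ to be
the quotient of $\tilde H_2$ by the intersection of the kernels of all these
maps, for all $k$.  Thus
\begin{equation}\label{cusp}
 \dim H^2_{\cusp}(\Gamma,V_k)\leq m(M_{\cusp},k).
\end{equation}
Since $\SL_3(\RR)$ has no discrete series, $\tilde H_2$ is a torsion
$\Lambda$-module \cite{CE1}, and so $\dim M_{\cusp}\leq7$.

\begin{thm}
Let $\Gamma$ be a congruence subgroup of $\SL_3(\ZZ)$.  Either
$\dim M_{\cusp}=7$ for every sufficiently large $p$, or
\[ \sum_{k\leq X}\dim H^2_{\cusp}(\Gamma,V_k)\ \asymp\ X^2
   \qquad (X\to\infty). \]
\end{thm}

\begin{proof}
Suppose that $\dim M_{\cusp}\leq6$ for one prime $p$ which does not divide the
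level and to which Theorem 1 applies.  Both exponents in \eqref{main} are then
at most $5$, so
\[ \sum_{X/2<k\leq X}m(M_{\cusp},k)\ll X^{-3}S(M_{\cusp},X)\ll X^2 . \]
Summing over dyadic intervals and using \eqref{cusp} gives the upper bound.

The symmetric squares \cite{GJ} of the normalized eigenforms in
$S_{k+2}(\SL_2(\ZZ))$ are distinct cusp forms of level one, and they contribute
to $H^2_{\cusp}(\SL_3(\ZZ),V_k)$; see \cite{AP}.  For even $k$ there are
$k/12+O(1)$ of them.  This gives the lower bound.
\end{proof}

\section{The Dimension of a Variety of Nilpotent Pencils}

Let $\GG$ be a split semisimple group over $\ZZ$, with Lie algebra $\fg$ and $N$
positive roots.  Fix finitely many homogeneous invariant polynomials on
$\fg^*$, with integer coefficients, which cut out the nilpotent cone over
$\CC$.  For an algebraically closed field $L$, write $\cN_L$ for their zero set
in $\fg^*_L$.  As before $\FF$ is an algebraic closure of $\FF_p$, and $F$ is
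the Frobenius map.

\begin{prop}
For all sufficiently large $p$, the variety
\[ \{\xi\in\fg^*_\FF:\ \xi+tF\xi\in\cN_\FF\text{ for all }t\in\FF\} \]
has dimension at most $N$.
\end{prop}

A word on the argument may be helpful.  We first treat $F\xi$ as an
independent variable $\eta$, remembering only that the orbits of $\xi$ and
$\eta$ have equal dimensions.  Over $\CC$ the triple $(\xi,\eta,-\xi-\eta)$ is
the set of residues of a nilpotent differential on the projective line, and
the residue theorem shows that such triples form an isotropic variety.  This
bounds the dimension of the set of $\xi$ for a fixed $\eta$.  We then pass to
characteristic $p$, where the Lang map lets us put $\eta=F\xi$.

We need one fact about a flag variety $\cP$ of $\GG(\CC)$.  Let $\vartheta$ be
the canonical $1$-form on $T^*\cP$, and $\mu:T^*\cP\to\fg^*_\CC$ the moment map.
Normalize the symplectic form $\omega_O$ of a coadjoint orbit
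$O=\GG(\CC)\xi_0$ so that its pullback to $\GG(\CC)$ is
$d\langle\xi_0,g^{-1}dg\rangle$.

\begin{lem}\label{forms}
Let $Z$ be a smooth variety, and $\iota:Z\to T^*\cP$ a morphism with
$\mu\iota(Z)\subset O$.  Then $\iota^*d\vartheta=(\mu\iota)^*\omega_O$.
\end{lem}

\begin{proof}
On a small connected open subset of $Z$, in the complex topology, write
$\iota(z)=g(z)\iota_0(z)$, with $g$ holomorphic and
$\iota_0(z)\in\mu^{-1}(\xi_0)$.  The invariance of $\vartheta$ and the
definition of $\mu$ give
\[ \iota^*\vartheta=\iota_0^*\vartheta+\langle\xi_0,g^{-1}dg\rangle. \]
The fiber $\mu^{-1}(\xi_0)$ is projective.  On a dense open set, $\iota_0$
lifts to a projective resolution of the Zariski closure of its image.  A
holomorphic $1$-form on a smooth projective variety is closed, so
$\iota_0^*\vartheta$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Consider the following statement about an algebraically closed field $L$.

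\medskip

$(*)$ If $\eta\in\cN_L$, and $O\subset\cN_L$ is an orbit with the same
dimension as the orbit of $\eta$, then the set
\[ Y(O,\eta)=\{\xi\in O:\ \xi+t\eta\in\cN_L\text{ for all }t\in L\} \]
has dimension at most $N$.

\medskip

We begin by proving $(*)$ for $L=\CC$.  Let $O_1,O_2,O_3$ be nilpotent orbits.
Let $Z$ be a smooth irreducible locally closed subvariety of
$O_1\times O_2\times O_3$, consisting of triples $(\xi_1,\xi_2,\xi_3)$ which
have sum zero and whose linear span lies in $\cN_\CC$.  We claim that $Z$ is
isotropic.

Fix distinct complex numbers $t_1,t_2,t_3$, and put
\[ \phi(z,t)=\sum_{a=1}^3\frac{\xi_a}{t-t_a},\qquad z=(\xi_1,\xi_2,\xi_3). \]
Identify $\fg^*_\CC$ with $\fg_\CC$ by the Killing form.  Then $\phi$ is a
nilpotent element over the field $\CC(Z)(t)$.  By the Jacobson--Morozov theorem
it lies in the nilradical of a parabolic subalgebra defined over that field.
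This gives a rational map $\beta$ from $Z\times\mathbb P^1$ to a flag variety
$\cP$, with
\[ \phi(z,t)\in T^*_{\beta(z,t)}\cP . \]
The locus where $\beta$ is undefined has codimension at least $2$, so it does
not dominate $Z$.  It suffices to prove the claim on a dense open subset, and
so we may assume that $\beta$ is a morphism.

Letting $t$ tend to $t_a$ in $(t-t_a)\phi(z,t)$, we see that
\[ \iota_a(z)=(\beta(z,t_a),\xi_a) \]
is a point of $T^*\cP$.  Let $v$ be a tangent vector to $Z$ at $z$.  Then
\[ \langle\phi(z,t),\partial_v\beta(z,t)\rangle\,dt \]
is a rational differential on $\mathbb P^1$.  It is regular at infinity,
because $\sum\xi_a=0$.  Its only poles are among the $t_a$, and its residue at
$t_a$ is $(\iota_a^*\vartheta)(v)$.  By the residue theorem,
\[ \iota_1^*\vartheta+\iota_2^*\vartheta+\iota_3^*\vartheta=0. \]
Differentiate this and apply Lemma \ref{forms}.  We find that
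$\omega_{O_1}+\omega_{O_2}+\omega_{O_3}$ vanishes on $Z$, as claimed.  In
particular
\begin{equation}\label{half}
 \dim Z\leq\tfrac12(\dim O_1+\dim O_2+\dim O_3).
\end{equation}

Now take $O_1=O$, and let $O_2$ be the orbit of $\eta$.  The pairs in
$O_1\times O_2$ with nilpotent span form a homogeneous bundle over $O_2$ with
fiber $Y(O,\eta)$.  Divide this bundle into finitely many pieces according to
the orbit $O_3$ of $-\xi_1-\xi_2$.  Since $\dim O_3\leq2N$, the inequality
\eqref{half} gives
\[ \dim O_2+\dim Y(O,\eta)\leq\tfrac12(\dim O_1+\dim O_2)+N. \]
As $\dim O_1=\dim O_2$, this proves $(*)$ over $\CC$.

\bigskip

Let $s$ be the number of complex nilpotent orbits.  Fiber dimension is a
constructible function for schemes of finite type over $\ZZ$.  Hence $(*)$, like
the assertion that $\cN_L$ consists of at most $s$ orbits, is a first-order
statement about $L$.  By the Lefschetz principle both hold for $L=\FF$ when $p$
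is large.

\bigskip

For such $p$, the variety in the proposition is the union of finitely many sets
\[ Z_O=\{\xi\in O:\ \xi+tF\xi\in\cN_\FF\text{ for all }t\}, \]
where $O$ is an orbit in $\cN_\FF$.  Pick $\xi_0\in O$ and put $\eta=F\xi_0$.
The orbit of $\eta$ is $F(O)$, which has the same dimension as $O$.

Define $\pi:\GG(\FF)\to O$ by $\pi(g)=g\xi_0$.  If $\xi=g\xi_0$, then
$F\xi=F(g)\eta$.  So $\xi$ lies in $Z_O$ exactly when $F(g)^{-1}g\xi_0$ lies in
$Y(O,\eta)$.  In terms of the Lang map $\mathcal L(g)=F(g)^{-1}g$, this says
\[ \pi^{-1}(Z_O)=\mathcal L^{-1}\bigl(\pi^{-1}(Y(O,\eta))\bigr). \]
The fibers of $\mathcal L$ are cosets of the finite group $\GG(\FF_p)$, and the
fibers of $\pi$ all have the same dimension.  Therefore
\[ \dim Z_O\leq\dim Y(O,\eta)\leq N. \qedhere \]
\end{proof}

\end{document}
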